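\documentclass[aps,pra,reprint,nofootinbib,floatfix]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\calK}{\mathcal{K}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Exact termination of adaptive variational eigensolvers on Ising and hopping chains under finite-shot selection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the adaptive variational quantum eigensolver (ADAPT-VQE) terminates at the exact ground state of free-fermion chains of every length, and we determine the number of iterations.  For $k$ fermions on an open $n$-site hopping chain and a pool of $n-1$ nearest-neighbor rotors, the unmodified algorithm stops after exactly $k(n-k)$ selections, the minimum possible for this pool.  Reoptimization may return any local minimum.  The ansatz grows as a Young diagram, the pool gradients are explicit products of squared sines of the optimized angles, and a weighted sum of them equals the energy variance.  Folding the Jordan--Wigner generators carries the result to the open transverse-field Ising chain, critical or not, where the count is $\lfloor n^2/4\rfloor$.  For pools of Pauli words we derive a Coxeter-group selection rule that holds for every Hamiltonian under global reoptimization.  On the Ising chain, $n(n-1)/2$ two-site odd-$Y$ rotations are necessary and sufficient from the product reference, and the stagnation reported by Utama and Dipojono at $n=5,6$ follows from their no-repeat rule.  With either pool, a combinatorial filter makes finite-shot selection succeed with probability one at any shot budget.  The cost of reoptimization is not bounded here, and the models are classically solvable.
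\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

ADAPT-VQE builds the circuit of a variational quantum eigensolver \cite{peruzzo} one gate at a time.  It measures the energy gradient of each generator in a pool, appends the steepest one, and reoptimizes all angles \cite{grimsley,tang}.  A complete pool makes the target reachable, but does not ensure that gradients lead to it.  Runs can halt at symmetry obstructions \cite{shkolnikov} or linger in gradient troughs \cite{grimsley23,stadelmann}.  Shot noise adds the risk of appending a useless gate, and grouping and best-arm methods reduce the cost of avoiding that error \cite{anastasiou,huang}.

Existing convergence theorems for this algorithm assume that the gradients stay informative.  Sohail and Koike-Akino obtain exponential convergence of a natural-gradient variant from a gradient-dominance inequality and asymptotically global reoptimization \cite{sohail}.  Rowland \emph{et al.} obtain geometric convergence when the largest squared pool gradient dominates the energy variance and the initial energy is below the first excited level \cite{rowland}.  Randomized and Riemannian schemes have guarantees when they draw directions from the full unitary algebra \cite{magann,pervez}.  For a fixed circuit, Wiedmann \emph{et al.} exclude traps under a local surjectivity condition \cite{wiedmann}.  Some structure is needed, since variational training is NP-hard even for free fermions \cite{bittel}.

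Our starting point is the study by Utama and Dipojono \cite{utama}, which filters Pauli pools by transpose parity and tests them on the critical Ising chain.  Their compact pool is numerically exact at $n=4$ and stagnates at $n=5,6$.  A larger three-site pool reaches relative errors below $1.3\times10^{-12}$ through $n=6$.  At $n=4$, finite-shot selection by racing succeeds in 84 of 100 runs with a median of about $5.3\times10^5$ shots.  These observations leave open what happens at larger sizes and whether success can be guaranteed.

The existence of short circuits for these states is known and is not our claim.  A Slater determinant can be prepared with $k(n-k)$ adjacent Givens rotations by classical elimination \cite{kivlichan,jiang}, and Langer \emph{et al.} give optimal matchgate counts for Gaussian states \cite{langer}.  The question here is whether gradient selection and local optimization \emph{find} such a circuit.  We establish four results:
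\begin{enumerate}
\item On every open hopping chain, ADAPT-VQE with nearest-neighbor rotors stops at the ground state after exactly $k(n-k)$ steps.  No gradient-dominance, gap, overlap, or global-optimization hypothesis is used, and the final circuit has no spurious local minimum.
\item For the Ising chain of Ref.~\cite{utama}, a folded pool of $n-1$ odd-$Y$ rotors gives exact termination after $\lfloor n^2/4\rfloor$ steps.
\item With global reoptimization, ADAPT-VQE on any Pauli pool spells a reduced word in a Coxeter group.  This determines the capabilities of the compact pool of Ref.~\cite{utama} at every size.
\item The candidates that can have nonzero gradient are known from the gate sequence alone.  Restricting selection to them removes all failures caused by selection noise.
\end{enumerate}

The spin model throughout is the open transverse-field Ising model (TFIM) \cite{pfeuty},
\begin{equation}
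H=-\sum_{j=1}^{n-1}J_jZ_jZ_{j+1}-\sum_{j=1}^{n}h_jX_j,
\label{eq:tfim}
\end{equation}
with $n\geq2$ and $J_j,h_j>0$.  Reference~\cite{utama} treats $J_j=h_j=1$.

\section{Clifford formulation of the chain}
\label{sec:clifford}

\subsection{Jacobi chains and their rotors}

Let $f_m=(\alpha_m+\ii\beta_m)/2$, $m=1,\ldots,n$, be fermionic modes built from anticommuting Hermitian Clifford generators.  A \emph{Jacobi chain} is a Hamiltonian
\begin{equation}
H=\sum_{m,l}T_{ml}f_m^\dagger f_l+\mathrm{const},
\qquad T_{j,j+1}=-t_j\neq0,
\label{eq:jacobi}
\end{equation}
with $T$ real, symmetric, and tridiagonal.  The diagonal of $T$ is arbitrary, and its eigenvalues are automatically simple.  The \emph{rotor pool} consists of the $n-1$ generators
\begin{equation}
\kappa_j=f_{j+1}^\dagger f_j-f_j^\dagger f_{j+1}
=\tfrac12(\alpha_{j+1}\alpha_j+\beta_{j+1}\beta_j).
\label{eq:pool}
\end{equation}
On one-particle vectors, $e^{\theta\kappa_j}$ acts as the Givens rotation $G_j(\theta)=e^{\theta\Omega_j}$, where $\Omega_j=e_{j+1}e_j^T-e_je_{j+1}^T$.

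Fix $1\leq k<n$.  A real $k$-particle Slater determinant is a $k$-dimensional subspace $V\subset\R^n$.  Let $\Pi$ be its orthogonal projector and define the residual
\begin{equation}
D=(\one-\Pi)T\Pi.
\end{equation}
Then $E(V)=\Tr(T\Pi)+\mathrm{const}$, and the energy variance is $\Var(H)=\Tr(D^TD)$.  Moving $V$ to $(\one+\epsilon M)V$ changes $\Pi$ by $\epsilon(\one-\Pi)M\Pi$ plus its transpose at first order, so
\begin{equation}
\left.\frac{d}{d\epsilon}E\big((\one+\epsilon M)V\big)\right|_{\epsilon=0}=2\Tr(D^TM).
\label{eq:derivative}
\end{equation}
In particular, the pool gradients are
\begin{equation}
g_j=\avg{[H,\kappa_j]}=2(D_{j+1,j}-D_{j,j+1}).
\label{eq:gradient}
\end{equation}

\subsection{Folding the Ising chain}

Take the Jordan--Wigner generators
\begin{equation}
a_j=X_1\cdots X_{j-1}Z_j,\qquad b_j=X_1\cdots X_{j-1}Y_j.
\end{equation}
Since $X_j=\ii a_jb_j$ and $Z_jZ_{j+1}=-\ii a_{j+1}b_j$, Eq.~\eqref{eq:tfim} becomes
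\begin{equation}
H=-\sum_{j,l}A_{jl}\,\ii a_jb_l,\quad A_{jj}=h_j,\quad A_{j+1,j}=-J_j,
\label{eq:bidiagonal}
\end{equation}
with all other entries of $A$ zero.  For $j<l$,
\begin{equation}
\begin{split}
\ii a_ja_l&=-Y_jX_{j+1}\cdots X_{l-1}Z_l,\\
\ii b_jb_l&=Z_jX_{j+1}\cdots X_{l-1}Y_l.
\end{split}
\label{eq:oddY}
\end{equation}

Call the chain \emph{mirror symmetric} if $h_j=h_{n+1-j}$ and $J_j=J_{n-j}$, as holds for uniform couplings.  Reflection is known to reduce the dimension of the relevant Gaussian manifold \cite{arezzo}.  We need a basis in which the reduced Hamiltonian is tridiagonal.  Order the sites as $1,n,2,n-1,\ldots$, so that $\phi(2i-1)=i$ and $\phi(2i)=n+1-i$, and set
\begin{equation}
\alpha_m=a_{\phi(m)},\qquad \beta_m=b_{n+1-\phi(m)}.
\label{eq:fold}
\end{equation}

\begin{lemma}[Folding]
\label{lem:fold}
In the modes \eqref{eq:fold}, a mirror-symmetric TFIM is a Jacobi chain with $t_{2i-1}=2h_i$ and $t_{2i}=-2J_i$.  The only nonzero diagonal entry is $T_{nn}=-t_n$.  The ground state is unique and has $k=\lceil n/2\rceil$ particles.
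\end{lemma}
\begin{proof}
We have $H=\frac12\sum T_{ml}\,\ii\alpha_m\beta_l$ with $T_{ml}=-2A_{\phi(m),n+1-\phi(l)}$.  An entry is nonzero only if $\phi(m)+\phi(l)$ equals $n+1$ or $n+2$, which means $|m-l|=1$ or $m=l=n$.  Mirror symmetry makes $T$ symmetric with the stated entries.  For every real symmetric $M$,
\begin{equation}
\sum_{m,l}M_{ml}f_m^\dagger f_l=\tfrac12\Tr M+\tfrac12\sum_{m,l}M_{ml}\,\ii\alpha_m\beta_l,
\label{eq:bilinear}
\end{equation}
which gives Eq.~\eqref{eq:jacobi}.  Because $|\det T|=\prod_j2h_j$, no eigenvalue crosses zero as the $J_j$ are scaled to zero.  In that limit $T$ splits into blocks with eigenvalues $\pm2h_i$, plus one negative entry when $n$ is odd.  Hence $T$ has $\lceil n/2\rceil$ negative eigenvalues, and the ground state fills exactly those modes.
\end{proof}

Write $R_P(\theta)=e^{-\ii\theta P/2}$.  By Eqs.~\eqref{eq:pool} and \eqref{eq:oddY}, each folded rotor is a product of two commuting odd-$Y$ rotations $R_P(\theta)$ with a shared angle.  The folded pool therefore obeys the parity rule of Refs.~\cite{tang,utama}.  Its words are long in the original qubits.  One fixed Clifford unitary maps $\alpha_m,\beta_m$ to standard Jordan--Wigner strings, and in that frame every rotor is a nearest-neighbor two-qubit gate.

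\subsection{Young diagrams}

We use the Schubert decomposition of the Grassmannian \cite{fulton}.  Let $F_j=\spn(e_1,\ldots,e_j)$.  An index $j$ is a \emph{pivot} of $V$ if $V\cap F_j\neq V\cap F_{j-1}$, and a \emph{hole} otherwise.  List the pivots as $p_1>\cdots>p_k$ and the holes as $q_1<\cdots<q_{n-k}$.  The \emph{shape} of $V$ is the Young diagram
\begin{equation}
\mu=\{(r,c):q_c<p_r\}
\end{equation}
inside the $k\times(n-k)$ rectangle.  It determines the pivots.  The subspaces of shape $\mu$ form the cell $C_\mu$.

Call $j$ \emph{open} for $\mu$ if $j$ is a pivot and $j+1$ is a hole.  Open indices correspond one to one to the boxes that can be added to $\mu$, through $j=p_r=q_c-1=k+c-r$.  Adding the box exchanges the roles of $j$ and $j+1$.  Let $\mu*j$ be the enlarged diagram if $j$ is open, and $\mu$ otherwise.  Only the full rectangle has no open index.

Invertible upper-triangular matrices preserve every $F_j$, and hence every cell.  Each $V\in C_\mu$ has a unique echelon basis, whose $r$th vector is $1$ at $p_r$ and vanishes at the other pivots and beyond $p_r$.  Inserting these vectors as the pivot columns of the identity gives a unit upper-triangular matrix $N(V)$, continuous on $C_\mu$, with
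\begin{equation}
V'=N(V')N(V)^{-1}V\qquad(V,V'\in C_\mu).
\label{eq:transitive}
\end{equation}
Define also the shear $S_j(\delta)=\one+\delta e_{j+1}e_j^T$.

\begin{lemma}[One gate]
\label{lem:gate}
If $V$ has shape $\mu$, the shape of $G_j(\theta)V$ differs from $\mu$ by at most one box.  For each $\theta$, the shape of $S_j(\delta)G_j(\theta)V$ is $\mu*j$ for all but at most one $\delta$.
\end{lemma}
\begin{proof}
Both matrices preserve $F_i$ for $i\neq j$.  The shape is therefore unchanged if $j$ and $j+1$ are both pivots or both holes.  Otherwise $V\cap F_{j+1}$ projects onto a line in $\spn(e_j,e_{j+1})$.  The pivot is $j$ if that line is $\R e_j$, and $j+1$ if it is not.  A given line is sheared onto $\R e_j$ for at most one $\delta$.
\end{proof}

\section{Variational algorithm}
\label{sec:algorithm}

\subsection{Ansatz and selection}

The reference fills the first $k$ modes.  It is the subspace $F_k$, of empty shape.  For the folded TFIM it is the real stabilizer state with $\ii\alpha_m\beta_m=1$ for $m\leq k$ and $-1$ otherwise.  A gate sequence $j_1,\ldots,j_\ell$ defines the ansatz and its \emph{diagram},
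\begin{align}
V(\bm\theta)&=G_{j_\ell}(\theta_\ell)\cdots G_{j_1}(\theta_1)F_k,\\
\lambda&=(\cdots(\varnothing*j_1)*\cdots)*j_\ell .
\end{align}
At each step ADAPT-VQE appends a generator with $g_j\neq0$, usually the steepest, and reoptimizes.  It stops when all gradients vanish.  Generators may be reused.  We assume only that reoptimization returns a local minimizer of $E(V(\bm\theta))$ over $\R^\ell$, which need not be strict or global.

The next lemma lets us vary the state by nonunitary matrices while staying inside the ansatz.  It is the triangular action underlying Bott--Samelson varieties \cite{bott}.  For fixed $\bm\theta$, put
\begin{equation}
V_{\bm\delta}=S_{j_\ell}(\delta_\ell)G_{j_\ell}(\theta_\ell)\cdots S_{j_1}(\delta_1)G_{j_1}(\theta_1)F_k .
\end{equation}

\begin{lemma}[Triangular perturbations]
\label{lem:perturb}
For upper-triangular $B$ near $\one$ and $\bm\delta$ near $\bm0$, there is $\bm\theta'$ with $BV_{\bm\delta}=V(\bm\theta')$, and $\bm\theta'\to\bm\theta$ as $(B,\bm\delta)\to(\one,\bm0)$.
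\end{lemma}
\begin{proof}
The matrix $BS_j(\delta)G_j(\theta)$ is close to $G_j(\theta)$ and is upper triangular apart from its $(j+1,j)$ entry.  Let $\theta'$ be the polar angle, chosen near $\theta$, of its $(j,j)$ and $(j+1,j)$ entries.  The matrix then equals $G_j(\theta')B'$ with $B'$ upper triangular and near $\one$.  Repeat this from the last gate to the first.  The final triangular factor fixes $F_k$.
\end{proof}

\subsection{The residual at a stationary state}

Let $V$ have shape $\mu$.  Orthonormalizing along the spaces $V\cap F_j$ gives a basis $u_1,\ldots,u_k$ of $V$ in which the last nonzero entry of $u_r$ is at $p_r$.  The dimension of $V^\perp\cap F_j^\perp$ drops exactly at the holes.  Hence $V^\perp$ has an orthonormal basis $v_1,\ldots,v_{n-k}$ in which the first nonzero entry of $v_c$ is at $q_c$.  Both bases are unique up to signs.  The matrices $(u_r)_{p_{r'}}$ and $(v_c)_{q_{c'}}$ are triangular with nonzero diagonals, so
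\begin{equation}
\begin{split}
\spn(u_1,\ldots,u_r)&=\Pi\,\spn(e_{p_1},\ldots,e_{p_r}),\\
\spn(v_1,\ldots,v_c)&=(\one-\Pi)\spn(e_{q_1},\ldots,e_{q_c}).
\end{split}
\label{eq:spans}
\end{equation}
For an open index $j$ with box $(r,c)$, define
\begin{equation}
\omega_j=(u_r)_j^2\,(v_c)_{j+1}^2>0,
\end{equation}
and set $\omega_j=0$ for all other $j$.

\begin{lemma}[Residual formula]
\label{lem:residual}
If $D$ is strictly lower triangular, then
\begin{equation}
D_{j+1,j}=-t_j\omega_j,\qquad \Tr(D^TD)=\sum_jt_j^2\omega_j .
\label{eq:residual}
\end{equation}
\end{lemma}
\begin{proof}
Suppose $(r,c)\in\mu$.  By Eq.~\eqref{eq:spans}, $v_c^TDu_r=x^TDy$ with $x$ supported on indices at most $q_c$ and $y$ on indices at least $p_r>q_c$.  This vanishes because $D$ is lower triangular.

Suppose $(r,c)\notin\mu$.  Then the support of $v_c$ lies to the right of that of $u_r$.  Since $T$ is tridiagonal, $v_c^TDu_r=v_c^TTu_r$ vanishes unless $q_c=p_r+1$.  Therefore
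\begin{equation}
D=-\sum_{j\ \mathrm{open}}t_j\,(u_r)_j(v_c)_{j+1}\,v_cu_r^T ,
\end{equation}
where $(r,c)$ is the box of $j$.  The matrices $v_cu_r^T$ are orthonormal.  The one belonging to $j$ has rows beyond $j$ and columns up to $j$, so it meets the first subdiagonal only at $(j+1,j)$.  Both formulas follow.
\end{proof}

\subsection{Local minima have the full shape}

The parameterization degenerates at some angles, for example when a gate is idle, and the state can then have a smaller shape than the circuit allows.  Such points can be stationary.  We show that they are never local minima.

\begin{proposition}
\label{prop:local}
Let $\bm\theta$ be a local minimizer for any gate sequence, with diagram $\lambda$.  Then $V=V(\bm\theta)$ has shape $\lambda$, it locally minimizes $E$ on $C_\lambda$, and its residual is strictly lower triangular.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:perturb}, $E(BV_{\bm\delta})\geq E(V)$ for $(B,\bm\delta)$ in an open neighborhood $\mathcal N$ of $(\one,\bm0)$.  Taking $\bm\delta=\bm0$ in Eq.~\eqref{eq:derivative} gives $\Tr(D^TM)=0$ for every upper-triangular $M$.  Thus $D$ is strictly lower triangular.  By Eq.~\eqref{eq:transitive}, $V$ locally minimizes $E$ on its own cell $C_\mu$.  Assume for a contradiction that $\mu\neq\lambda$.

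\emph{Step 1: a rank-one direction leaves the cell.}  Lemma~\ref{lem:gate}, applied gate by gate, gives arbitrarily small $\bm\delta^*$ with $V_{\bm\delta^*}\in C_\lambda$.  Switch on the components of $\bm\delta^*$ one at a time.  At some stage we have $V_{\bm\delta}\in C_\mu$, and changing the $i$th component from $0$ to $s^*=\delta_i^*$ leaves $C_\mu$.  Put $B_0=N(V)N(V_{\bm\delta})^{-1}$, so that $B_0V_{\bm\delta}=V$.  For small enough $\bm\delta^*$ we have $(B_0,\bm\delta)\in\mathcal N$.

Let $Q$ be $B_0$ times the factors to the left of the $i$th shear, and put $x=Qe_{j_i+1}$ and $y^T=e_{j_i}^TQ^{-1}$.  Giving the $i$th component the value $s$ turns $B_0V_{\bm\delta}$ into $(\one+sxy^T)V$.  Consequently $(\one+s^*xy^T)V\notin C_\mu$, while
\begin{equation}
E\big(B(\one+sxy^T)V\big)\geq E(V)
\label{eq:line}
\end{equation}
for all upper-triangular $B$ near $\one$ and all small $s$ of either sign.

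\emph{Step 2: it reaches a box outside $\mu$.}  Let $c_0$ be the largest $c$ with $v_c^Tx\neq0$, and $r_0$ the largest $r$ with $y^Tu_r\neq0$.  Both exist, since otherwise $\one+s^*xy^T$ would fix $V$.  By Eq.~\eqref{eq:spans}, $x=x'+z$ with $z\in V$ and $x'\in\spn(e_{q_1},\ldots,e_{q_{c_0}})$.  Likewise $\Pi y=\Pi y'$ with $y'\in\spn(e_{p_1},\ldots,e_{p_{r_0}})$.  The vectors $x,y,z$ stay bounded as $\bm\delta^*\to\bm0$, so we may assume $1+s^*y^Tz\neq0$.  Substituting $\xi'=\xi+s^*(y^T\xi)z$ for $\xi\in V$ shows that
\begin{equation}
(\one+s^*xy^T)V=\Big(\one+\frac{s^*}{1+s^*y^Tz}\,x'y'^T\Big)V .
\end{equation}
If $(r_0,c_0)$ were in $\mu$, then $x'y'^T$ would be strictly upper triangular and this subspace would lie in $C_\mu$.  Hence $(r_0,c_0)\notin\mu$.  Some box $(r,c)$ with $r\leq r_0$ and $c\leq c_0$ can therefore be added to $\mu$.  Its open index $j$ satisfies $p_{r_0}\leq j$ and $j+1\leq q_{c_0}$.

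\emph{Step 3: a nearby direction lowers the energy.}  By the last two inequalities,
\begin{equation}
B=(\one+\epsilon\,e_{j+1}v_{c_0}^T)(\one+\eta\,u_{r_0}e_j^T)^{-1}
\end{equation}
is upper triangular.  Each factor preserves $V$, so $B(\one+sxy^T)V=(\one+sBxy^TB^{-1})V$.  The first factor fixes $V$ pointwise, and the second acts trivially modulo $V$.  For small $\epsilon$ and $\eta$, Eq.~\eqref{eq:line} forces the derivative at $s=0$ to vanish.  By Eq.~\eqref{eq:derivative} this reads
\begin{equation}
\big[x+\epsilon(v_{c_0}^Tx)e_{j+1}\big]^TD\,\big[y+\eta(y^Tu_{r_0})e_j\big]=0 .
\end{equation}
The coefficient of $\epsilon\eta$ gives $D_{j+1,j}=0$.  Since $j$ is open, this contradicts Lemma~\ref{lem:residual}.
\end{proof}

\section{Results}
\label{sec:results}

\subsection{Exact ADAPT with the rotor pool}

\begin{theorem}[Exact termination]
\label{thm:main}
Consider any Jacobi chain, any $1\leq k<n$, and any gate sequence with diagram $\lambda$.  At every local minimizer:
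\begin{enumerate}
\item[(a)] $g_j\neq0$ if and only if $j$ is open for $\lambda$, and
\begin{equation}
\Var(H)=\frac12\sum_j|t_jg_j| .
\label{eq:variance}
\end{equation}
\item[(b)] If every gate added a box, label its angle by that box.  The gradient for an addable box $(r,c)$, with $j=k+c-r$, is
\begin{equation}
g_j=-2t_j\prod_{c'<c}\sin^2\theta_{rc'}\prod_{r'<r}\sin^2\theta_{r'c}.
\label{eq:closed}
\end{equation}
\item[(c)] If $\lambda$ is the full rectangle, the state is the $k$-particle ground state.
\end{enumerate}
Hence ADAPT-VQE stops after exactly $k(n-k)$ selections, at the $k$-particle ground state.  No shorter circuit from this pool and reference prepares any eigenstate of $H$.
\end{theorem}
\begin{proof}
(a) Proposition~\ref{prop:local} shows that the state has shape $\lambda$ and that Lemma~\ref{lem:residual} applies.  Equation~\eqref{eq:gradient} then gives $g_j=-2t_j\omega_j$, and Eq.~\eqref{eq:variance} follows from Eq.~\eqref{eq:residual}.

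(b) Let $U$ be the product of the Givens rotations, and let $p_r,q_c$ be the pivots and holes of $\lambda$.  We claim that $Ue_{k+1-r}$ vanishes beyond $p_r$, where its entry is the product of the sines in row $r$.  Dually, $Ue_{k+c}$ vanishes before $q_c$, where its entry is the product of the negated sines in column $c$.  Both statements hold for the empty circuit.  Adding $(r,c)$ mixes only the coordinates $j=p_r$ and $j+1=q_c$.  It moves the extreme entry of $Ue_{k+1-r}$ to $j+1$ with a factor $\sin\theta_{rc}$, and that of $Ue_{k+c}$ to $j$ with a factor $-\sin\theta_{rc}$.  The extreme entries of the other columns are unaffected.  This proves the claim.  The columns are orthonormal and the state has shape $\lambda$, so they equal $\pm u_r$ and $\pm v_c$.  Equation~\eqref{eq:closed} is now $g_j=-2t_j\omega_j$.

(c) No index is open, so $D=0$ and $V$ is spanned by eigenvectors of $T$.  The full cell $\{V:V\cap F_{n-k}=0\}$ is an open set, so $V$ is a local minimizer among all $k$-dimensional subspaces.  If an occupied eigenvalue exceeded an empty one, a small rotation between their eigenvectors would lower the energy.  Thus $V$ fills the $k$ lowest levels.

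By (a), each selection adds one box, and the algorithm stops only when all $k(n-k)$ boxes are present.  Finally, an eigenstate has $D=0$.  Lemma~\ref{lem:residual} then shows that its shape has no open index, so it is the full rectangle.  By Lemma~\ref{lem:gate}, each gate supplies at most one box.
\end{proof}

Part (c) says that the final circuit has no spurious local minimum, although it has only as many angles as the dimension of the state manifold.  Combining the theorem with Lemma~\ref{lem:fold} gives the Ising result.

\begin{corollary}
\label{cor:ising}
For every $n\geq2$ and every mirror-symmetric TFIM, including the uniform critical chain, ADAPT-VQE with the folded pool stops at the exact ground state after exactly $\lfloor n^2/4\rfloor$ selections.
\end{corollary}

For even $n$ the central bond enters only through $T_{nn}$, so it may be zero.  A chain with arbitrary positive couplings can thus be placed beside an uncoupled mirror copy.  The algorithm then prepares both ground states on $2n$ qubits in $n^2$ steps.

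\subsection{Pauli pools and reduced words}
\label{sec:pauli}

We now turn to the product reference and the single-word generators of Ref.~\cite{utama}.  In this subsection reoptimization returns a \emph{global} minimizer.

Given Hermitian Pauli words $P_1,\ldots,P_m$, let $\calK_i=\{R_{P_i}(\theta):\theta\in\R\}$.  Then $\calK_i\calK_i=\calK_i$, and $\calK_i\calK_j=\calK_j\calK_i$ for commuting words.  Two anticommuting words generate a copy of $SU(2)$, and its two Euler decompositions give
\begin{equation}
\calK_i\calK_j\calK_i=\calK_j\calK_i\calK_j .
\end{equation}
These are the fusion, commutation, and turnover identities used in circuit compression \cite{kokcu}.  Let $W$ be the Coxeter group with involutions $s_i$, where $s_is_j$ has order two for commuting words and order three for anticommuting words.  Write $\ell(w)$ for the length of $w\in W$.  Any two reduced words for $w$ are related by commutation and braid moves \cite[Theorem 3.3.1]{bjorner}.  The product of the $\calK_i$ along a reduced word is therefore a set $\calK_w$ that depends only on $w$.

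\begin{proposition}[Reduced-word selection rule]
\label{prop:coxeter}
Let the Hamiltonian and reference be arbitrary.  At a global minimizer over $\calK_w$, every $P_i$ with $\ell(s_iw)<\ell(w)$ has zero gradient.  Hence ADAPT-VQE always spells a reduced word.  If $W$ is finite, it stops after at most $\max_w\ell(w)$ steps.
\end{proposition}
\begin{proof}
Such a $w$ has a reduced word beginning with $s_i$, so $\calK_i\calK_w=\calK_w$.  Appending $R_{P_i}(\theta)$ stays within the set already optimized over, and the derivative at $\theta=0$ vanishes.  Every selection therefore increases the length by one.
\end{proof}

The group is finite precisely when the anticommutation graph is a disjoint union of Dynkin diagrams of types $A$, $D$, and $E$ \cite{bjorner}.

The compact pool of Ref.~\cite{utama} consists of the words $Y_j$ and $Z_{j-1}Y_jZ_{j+1}$ together with
\begin{equation}
\mathcal A_2=\{Y_jZ_{j+1},\,Z_jY_{j+1}:1\leq j<n\},
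\end{equation}
acting on $\ket{+}=\ket{+\cdots+}$.  Track a permutation $w$ of $n$ letters, initially the identity, and let $s_j$ exchange $j$ and $j+1$.  Appending $Y_jZ_{j+1}$ replaces $w$ by $s_jw$, and appending $Z_jY_{j+1}$ replaces it by $ws_j$.  Call a word of $\mathcal A_2$ \emph{admissible} if it increases the number of inversions of $w$.

\begin{theorem}[Compact pool]
\label{thm:compact}
For every TFIM \eqref{eq:tfim}, with reuse allowed:
\begin{enumerate}
\item[(a)] Only admissible words of the compact pool can have nonzero gradient.  ADAPT-VQE stops after at most $\binom n2$ steps.
\item[(b)] Every sequence of admissible choices can be continued to $\binom n2$ steps, after which the optimized state is the exact ground state.
\item[(c)] No circuit of fewer than $\binom n2$ rotations from $\mathcal A_2$ prepares the ground state from $\ket{+}$.
\end{enumerate}
\end{theorem}
\begin{proof}
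(a) The parity $\prod_jX_j$ fixes $\ket{+}$ and commutes with $H$ and $\mathcal A_2$.  It anticommutes with $Y_j$ and $Z_{j-1}Y_jZ_{j+1}$, so their gradients vanish.

The words $Y_jZ_{j+1}$ have a path as their anticommutation graph, so their Coxeter group is the symmetric group.  Each $Z_jY_{j+1}$ commutes with all of them, and $Z_jY_{j+1}\ket{+}=Y_jZ_{j+1}\ket{+}$.  Appending a $Z_jY_{j+1}$ rotation is thus equivalent to inserting a $Y_jZ_{j+1}$ rotation at the start of the circuit.  After admissible choices the reachable set is $\calK_w\ket{+}$.  The proof of Proposition~\ref{prop:coxeter}, applied on either side of $w$, shows that inadmissible words have zero gradient.  A permutation has at most $\binom n2$ inversions.

(b) An admissible word exists unless $w$ is the reversal $w_0$.  The set $\calK_{w_0}$ is invariant under every $\calK_j$, so it is the whole group that they generate.  Put $O_{jl}=\avg{\ii a_jb_l}$, which is the identity matrix in $\ket{+}$.  By Eq.~\eqref{eq:oddY}, a $Y_jZ_{j+1}$ rotation multiplies $O$ on the left by a Givens rotation in the coordinates $j,j+1$.  Every $O\in SO(n)$ is therefore reached, with energy $-\Tr(A^TO)$.

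Write the singular value decomposition $A=\sum_l\sigma_lx_ly_l^T$, with all $\sigma_l>0$.  It turns Eq.~\eqref{eq:bidiagonal} into $-\sum_l\sigma_l\,\ii\tilde a_l\tilde b_l$ in rotated generators.  The ground state is thus unique, with energy $-\sum_l\sigma_l$ and correlation matrix $O_*=\sum_lx_ly_l^T$.  Since $\det A>0$, we have $O_*\in SO(n)$.

(c) Appendix~\ref{app:corner} shows that $O_*$ is not a product of fewer than $\binom n2$ adjacent Givens rotations.
\end{proof}

Theorem~\ref{thm:compact} accounts for the compact-pool data of Ref.~\cite{utama}, reproduced in Table~\ref{tab:counts}.  Their no-repeat rule leaves $2n-2$ usable words, and $2n-2\geq\binom n2$ only for $n\leq4$.  Their six selections at $n=4$ spell $s_2s_3s_1s_2s_3s_1$, a reduced word for $w_0$.  Their runs at $n=5,6$ end after $2n-2$ selections, short of the required $10$ and $15$.

Three-site words are therefore unnecessary once reuse is allowed.  They are also insufficient without it.  Appendix~\ref{app:schmidt} proves that the no-repeat three-site pool cannot prepare the ground state for $n\geq62$, and that exact-gradient selection from it cannot do so for $n\geq30$.

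\begin{table}[t]
\caption{Operators selected on the critical chain, with relative energy errors in parentheses.  The two left columns of counts are numerical results quoted from Ref.~\cite{utama}.  The two right columns are proved and have zero error.  One folded rotor consists of two Pauli rotations.}
\label{tab:counts}
\centering
\footnotesize
\begin{tabular}{ccccc}
\toprule
$n$ & Compact & Three-site & Thm.~\ref{thm:compact} & Cor.~\ref{cor:ising}\\
\midrule
4 & 6 ($1.3\times10^{-15}$) & 7 ($1.1\times10^{-15}$) & 6 & 4\\
5 & 8 ($7.6\times10^{-5}$) & 17 ($1.6\times10^{-14}$) & 10 & 6\\
6 & 10 ($6.4\times10^{-4}$) & 20 ($1.3\times10^{-12}$) & 15 & 9\\
any & -- & -- & $\binom n2$ & $\lfloor n^2/4\rfloor$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Finite-shot selection}
\label{sec:shots}

We adopt the noise model of Ref.~\cite{utama}: selection is sampled, while reoptimization is noiseless.  Open indices and admissible words depend only on the gate sequence, so they can be listed without measurement.  A \emph{filtered} run chooses among them by any rule and continues until none remains.

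\begin{corollary}[Noise-independent success]
\label{cor:noise}
Let $L=k(n-k)$.  For any estimator and any shot budget, a filtered run ends in the exact ground state with probability one.  It takes $L$ steps with the rotor pool and local reoptimization, and $\binom n2$ steps with the compact pool and global reoptimization.  If an unfiltered rotor run picks an open index with conditional probability at least $p$ at each step, it reaches the ground state in at most $L/p$ steps on average.
\end{corollary}
\begin{proof}
The filtered claims restate Theorems~\ref{thm:main} and \ref{thm:compact}(b).  In an unfiltered run, a wrong choice leaves the diagram unchanged, and Theorem~\ref{thm:main} holds for arbitrary sequences.  Each of the $L$ boxes has expected waiting time at most $1/p$.
\end{proof}

The finite-shot test of Ref.~\cite{utama} uses the compact pool at $n=4$ with at most eight operators.  Under global reoptimization, the filter solves it with certainty using six.  With the rotor pool, Eq.~\eqref{eq:closed} also supplies the exact greedy ranking from the optimized angles, with no selection shots.

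Measured gradients can instead be used to stop early.  Let $\Lambda=\max_l\sum_m|T_{ml}|$, which is at most $2(J+h)$ for the uniform TFIM.

\begin{proposition}[Certified stopping]
\label{prop:stop}
Fix $\tau>0$ and $0<\zeta<1$.  In each round, measure each of the five commuting families $\{\ii\alpha_m\beta_{m+d}\}_m$, $|d|\leq2$, with
\begin{equation}
N_s=\left\lceil\frac{8\Lambda^2}{\tau^2}\ln\frac{10n(L+1)}{\zeta}\right\rceil
\end{equation}
shots.  Append any rotor with estimate $|\widehat g_j|>\tau$, and stop if there is none.  With probability at least $1-\zeta$, the run appends at most $L$ gates, uses at most $5(L+1)N_s$ selection shots, and returns a state with $\Var(H)\leq n\Lambda\tau/2$.
\end{proposition}
\begin{proof}
The matrix $[T,\Omega_j]$ is symmetric, traceless, and zero beyond the second off-diagonal.  The absolute values of its entries sum to at most $4\Lambda$.  By Eq.~\eqref{eq:bilinear}, $g_j$ is a combination of the measured words with total absolute coefficient at most $2\Lambda$.

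Hoeffding's inequality \cite{hoeffding} bounds the probability of an error above $\tau/(2\Lambda)$ in one word by $2e^{-N_s\tau^2/(8\Lambda^2)}$, conditionally on earlier rounds.  A union bound over at most $5n$ words and $L+1$ rounds makes every gradient accurate to $\tau$ with probability at least $1-\zeta$.  On that event each selected index is open, and all $|g_j|\leq2\tau$ at the stop.  No two open indices are consecutive, so there are at most $n/2$ of them.  Equation~\eqref{eq:variance} and $|t_j|\leq\Lambda$ complete the proof.
\end{proof}

If the final energy is below the first excited level $E_1$ of the sector, Temple's inequality \cite{temple} converts this into $E-E_0\leq n\Lambda\tau/[2(E_1-E)]$.

\section{Discussion}
\label{sec:discussion}

Theorem~\ref{thm:main} rests on a match between the Hamiltonian and the pool.  A Jacobi matrix is an upper-triangular matrix plus a combination of the $\Omega_j$.  Reoptimization removes the triangular part of the gradient, and the pool detects all that remains.  The same splitting generates the Toda flow \cite{bloch}.  Equation~\eqref{eq:variance} also parallels the fact that the two-site variance of a matrix product state is the full variance for a nearest-neighbor Hamiltonian \cite{hubig}.

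The identity quantifies gradient troughs.  It gives $|g_j|\leq2\Var(H)/|t_j|$, so the pool gradients are of second order in the residual norm.  A bound of the form $\max_jg_j^2\geq C\Var(H)$, as assumed in Ref.~\cite{rowland}, can hold here only with $C\leq4\Var(H)/\min_jt_j^2$.  The run terminates regardless, because progress is counted in boxes.  Likewise, the minimal circuit is not locally surjective at all angles, so the criterion of Ref.~\cite{wiedmann} does not cover it.  Proposition~\ref{prop:local} treats those singular angles directly.

Lemma~\ref{lem:residual} and Proposition~\ref{prop:local} use only the first derivative of the energy at the minimizer, and so extend to some interacting chains.  Add $\sum_jU_jn_jn_{j+1}$ to Eq.~\eqref{eq:jacobi}, with $n_j=f_j^\dagger f_j$.  Equation~\eqref{eq:derivative} then holds with $T$ replaced by the tridiagonal Fock matrix, whose hoppings are $t_j+U_j\Pi_{j,j+1}$.  Since $|\Pi_{j,j+1}|\leq1/2$, these are nonzero when $|U_j|<2|t_j|$.  In that regime ADAPT-VQE still takes exactly $k(n-k)$ steps.  Its output is a local minimum of the real Hartree--Fock energy rather than the interacting ground state.

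\section{Limitations}
\label{sec:limitations}

The theorems have a definite scope.  First, the exactly solved models are free fermions, so nothing here implies a quantum advantage.  Second, we count selections and selection shots.  We do not bound the work needed to find a local minimizer, nor treat inexact reoptimization or device noise.  Third, Corollary~\ref{cor:ising} changes both the pool and the reference of Ref.~\cite{utama}, and its gates are local only in a Clifford-transformed frame.  Fourth, Theorem~\ref{thm:compact} keeps their pool and reference but requires global reoptimization.  For that pool we have not excluded that all admissible gradients vanish before the last step, so exactness is proved for the filtered run, which continues in that event.  Finally, the optimal counts concern exact preparation from the stated pools.  Approximate preparation may need fewer gates, and the variance bound at an early stop does not by itself exclude a nearby excited state.

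\section{Conclusion}

We have determined the complete course of ADAPT-VQE on open hopping chains.  Each selection adds one box to a Young diagram, the gradients are known in closed form, and every local minimum of the completed circuit is the ground state.  For the Ising chain this gives exact termination in $\lfloor n^2/4\rfloor$ steps at every size.  For the compact Pauli pool, a reduced-word rule identifies $n(n-1)/2$ as the exact gate count and explains the stagnation seen without reuse.  In both cases the gate sequence alone identifies the useful candidates, so selection noise can change the route to the ground state but cannot prevent a filtered run from reaching it.

\appendix

\section{Corner blocks of the Ising correlation matrix}
\label{app:corner}

We first show that
\begin{equation}
O_*F_m\cap F_{n-m}=0\qquad(1\leq m<n).
\label{eq:transversal}
\end{equation}
Both $A^TA$ and $AA^T$ are tridiagonal with nonzero off-diagonal entries.  The $\sigma_l$ are therefore distinct, and $(x_l)_1\neq0$.  Moreover, every vector of $F_m$ equals $q(A^TA)e_1$ for a polynomial $q$ of degree below $m$, and every vector of $F_{n-m}$ equals $r(AA^T)e_1$ with $\deg r<n-m$.  The first row of $Ay_l=\sigma_lx_l$ gives $h_1(y_l)_1=\sigma_l(x_l)_1$.

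Suppose $O_*q(A^TA)e_1=r(AA^T)e_1$.  Pairing with $x_l$ yields
\begin{equation}
\sigma_l\,q(\sigma_l^2)=h_1\,r(\sigma_l^2),\qquad l=1,\ldots,n .
\end{equation}
The polynomial $\sigma q(\sigma^2)-h_1r(\sigma^2)$ has at most $n$ nonzero terms and $n$ distinct positive roots.  By Descartes' rule of signs it vanishes identically.  Its odd part gives $q=0$, which proves Eq.~\eqref{eq:transversal}.

Let $\mathsf B$ be the group of invertible upper-triangular matrices.  A Givens rotation in the coordinates $j,j+1$ lies in $\mathsf B\cup\mathsf Bs_j\mathsf B$, and the Bruhat decomposition satisfies $\mathsf Bs_j\mathsf B\,w\mathsf B\subseteq\mathsf Bw\mathsf B\cup\mathsf Bs_jw\mathsf B$ \cite[Chap.~6]{abramenko}.  A product of fewer than $\binom n2$ such rotations thus has the form $O=B_1wB_2$ with $w\neq w_0$.  For some $m$, the set $w\{1,\ldots,m\}$ then meets $\{1,\ldots,n-m\}$, and
\begin{equation}
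OF_m\cap F_{n-m}=B_1(wF_m\cap F_{n-m})\neq0 .
\end{equation}
By Eq.~\eqref{eq:transversal}, $O\neq O_*$.

\section{Schmidt rank and no-repeat pools}
\label{app:schmidt}

Let $m=\lfloor n/2\rfloor$.  Equation~\eqref{eq:transversal} implies that $O_*$ maps no nonzero vector of $F_m$ into $F_m$.  Since $O_*$ is orthogonal, all singular values $\nu_l$ of its upper-left $m\times m$ block are below one.  The ground state is real and Gaussian.  By Wick's theorem, its restriction to the first $m$ qubits is $\prod_{l=1}^m(\one+\nu_l\,\ii a_l'b_l')/2$ in rotated generators \cite{peschel}.  Its Schmidt rank across this cut is therefore $2^m$.

A Pauli rotation is a sum of two product operators.  It at most doubles the Schmidt rank, and leaves it unchanged unless its word crosses the cut.  At least $m$ crossing rotations are thus needed from a product reference.

The three-site pool of Ref.~\cite{utama} contains all contiguous odd-$Y$ words over $X,Y,Z$ of length at most three.  At most $4+2\cdot13=30$ of them cross a given cut, so exact preparation without reuse is impossible for $n\geq62$.  With exact gradients, only words commuting with $\prod_jX_j$ are selected, as in the proof of Theorem~\ref{thm:compact}(a).  These are $YZ$, $ZY$, and the six orderings of $XYZ$.  At most $2+2\cdot6=14$ of them cross the cut, which excludes $n\geq30$.

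\end{document}
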